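\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ke}{\mathfrak{e}}
\newcommand{\Kf}{\mathfrak{f}}
\newcommand{\Dem}{\mathfrak{D}}
\newcommand{\Rect}{\mathfrak{R}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

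\begin{document}

\title{A short proof that southwest Kohnert crystals are Demazure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Demazure crystals, Demazure characters, Kohnert polynomials}

\begin{abstract}
Assaf proved that the Kohnert diagrams of a southwest diagram form a disjoint union of Demazure crystals, so that the corresponding Kohnert polynomial is a nonnegative sum of Demazure characters. We give a short proof by induction on the diagram. Raising a row into an empty row applies a Demazure operator, and appending a cell to the bottom row selects components of a tensor product with a single cell. The proof assumes only two classical theorems on crystals, and it gives a recursion for the Demazure character of each component.
\end{abstract}

\maketitle

\section{Introduction}

One way to prove that a polynomial is a nonnegative sum of Demazure characters is to arrange the objects it counts into Demazure crystals. Finding the crystal operators is often the easy part. Each component is then a subset of a highest weight crystal, and the difficulty is to show that this subset has the right form.

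The polynomials studied here are the \emph{Kohnert polynomials} of Assaf and Searles \cite{AS22}, which count the set $\KD(D)$ of diagrams reachable from a diagram $D$ by the moves of Kohnert \cite{Koh91}. Assaf and Searles conjectured that they expand nonnegatively into Demazure characters when $D$ is \emph{southwest}. Assaf \cite[Theorem~5.3.4 and Corollary~5.3.5]{Ass22} proved this by showing that \emph{rectification} maps each component of a crystal on $\KD(D)$ onto a Demazure crystal. Her argument labels the cells of a diagram by a recursive algorithm, relabels them at each step of rectification, and follows the labels through Kohnert moves and crystal operators. It also draws on earlier results for left-justified diagrams \cite{AS18,ASc18}. We know of no other proof.

We give a new proof of Assaf's theorem, stated as Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Every southwest diagram can be built, up to empty columns, by two operations: raising a row into an empty row above it, and appending a cell to the bottom row. We show that each one preserves the property that $\KD(D)$ is a disjoint union of Demazure crystals.

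The first operation applies a Demazure operator to $\KD(D)$. To prove this we describe $\KD(D)$ by nested sets satisfying a system of inequalities, which we call a \emph{scaffold}. Kohnert moves and crystal operators preserve these inequalities for the same reason: both come from monotone maps on sets. The second operation is easier, because a cell in the bottom row never moves and never blocks a move. It reduces to tensoring a Demazure crystal with a single cell, which we do by hand. No labeling algorithm is needed, and rectification plays no part in the induction. Closure of $\KD(D)$ under the raising operators and Kohnert's rule for Demazure characters are both proved along the way. The only results we assume are Theorems~\ref{thm:normal} and~\ref{thm:kashiwara}.

Several ingredients have precedents. The row operation is a step of Magyar's recurrence for flagged Schur modules \cite{Mag98}, whose characters Reiner and Shimozono \cite{RS98} expanded into Demazure characters. Armon, Assaf, Bowling and Ehrhard \cite{AABE} proved that recurrence for Kohnert polynomials using Assaf's theorem. Our Theorem~\ref{thm:empty} is a case of their result, proved here first so that the implication can be reversed. Scaffolds relax the Kohnert tableaux of \cite{AS18}, and are modeled on the lifts to Bruhat order used by Lakshmibai, Littelmann and Magyar \cite{LLM02}. Proposition~\ref{prop:monk} is a special case of a theorem of \cite{LLM02} and Joseph \cite{Jos03}, and the map $T\mapsto T^+$ in its proof is the simplest case of the insertion of Assaf and Quijada \cite{AQ}. We prove what we need of each. The new points are the description of $\KD(D)$ by scaffolds and the induction on the bottom row.

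Assaf specifies the Demazure crystal for a given component by means of her labeling algorithm. We prove nothing about that algorithm, and specify the Demazure crystal by a different rule, Proposition~\ref{prop:index}.

Sections~\ref{sec:poly} and~\ref{sec:crystal} collect the definitions and background on polynomials and crystals. Section~\ref{sec:scaffold} introduces scaffolds and treats the row operation. Section~\ref{sec:kohnert} treats the bottom row and proves the main theorem, and Section~\ref{sec:formula} reads off the expansion.

\section{Polynomials}
\label{sec:poly}

Fix $n\geq 1$ and write $[k]=\{1,\ldots,k\}$. Weak compositions have $n$ parts, and $s_i$ exchanges parts, variables or rows $i$ and $i+1$, for $1\le i<n$.

\subsection{Demazure characters}

Let $\pi_i f=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$ for $f\in\Z[x_1,\ldots,x_n]$.

\begin{definition}[\cite{Dem74}]
The \newword{Demazure character} $\kappa_{\ba}$ is the monomial $x^{\ba}$ if $\ba$ is a partition, and is $\pi_i\kappa_{s_i\ba}$ if $a_i<a_{i+1}$.
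\end{definition}

We write $\sigma_i\ba$ for the result of putting $a_i,a_{i+1}$ in weakly increasing order.

\subsection{Kohnert polynomials}

A \newword{diagram} is a finite set $T\subset\Z_{>0}\times[n]$. The cell $(c,r)$ lies in column $c$ and row $r$, with row $1$ at the bottom. We write $T_c$ for the set of rows occupied in column $c$. The \newword{weight} $\wt(T)$ lists the numbers of cells in the rows, and $\D(\ba)$ is the left-justified diagram of weight $\ba$.

\begin{definition}[\cite{Koh91,AS22}]
A \newword{Kohnert move} drops the rightmost cell of some row to the highest empty position below it in its column, provided there is one. Let $\KD(D)$ be the set of diagrams reachable from $D$ by zero or more moves. The \newword{Kohnert polynomial} of $D$ is $\mathfrak{K}_D=\sum_{T\in\KD(D)}x^{\wt(T)}$.
\end{definition}

\begin{definition}[\cite{AS22}]
A diagram $D$ is \newword{southwest} if $(c,r'),(c',r)\in D$ with $c<c'$ and $r<r'$ implies $(c,r)\in D$.
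\end{definition}

Left-justified diagrams are southwest. The condition is preserved by deleting an empty column, by deleting the rightmost cell of row $1$, and by exchanging an empty row with an adjacent row.

\section{Crystals}
\label{sec:crystal}

We work inside the crystal of all diagrams, so that the operators never depend on $D$.

\subsection{Diagram crystals}

Read the columns of $T$ from left to right, each from the bottom up, and record $\op$ for a cell in row $i$ and $\cl$ for a cell in row $i+1$. This is the \newword{$i$-word} of $T$. Once its brackets are matched in the usual way, the unmatched ones read $\cl^p\op^q$.

\begin{definition}[\cite{Ass22}]
The \newword{raising operator} $\Ke_i$ moves the cell of the last unmatched $\cl$ down to row $i$. The \newword{lowering operator} $\Kf_i$ moves the cell of the first unmatched $\op$ up to row $i+1$. Each gives $0$ if there is no such bracket.
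\end{definition}

The \newword{$i$-string} of $T$ consists of the diagrams whose unmatched brackets are changed to $\cl^k\op^{p+q-k}$, and its \newword{top} is the one with $k=0$. A diagram is \newword{highest weight} if every $\Ke_i$ sends it to $0$. The bracket rule is Kashiwara's rule for a tensor product of columns, so the following applies.

\begin{theorem}[\cite{Kas91,KN94}]\label{thm:normal}
Each connected component of the crystal of diagrams contains exactly one highest weight diagram $U$. Its weight $\lambda$ is a partition, and the component $\B(U)$ is isomorphic to the highest weight $\mathfrak{gl}_n$-crystal $\B(\lambda)$.
\end{theorem}

A set $X$ of diagrams is \newword{closed} if $\Ke_iX\subseteq X\cup\{0\}$ for all $i$. Its \newword{components} are then the nonempty sets $X\cap\B(U)$. Each contains $U$ and is connected by raising operators.

\subsection{Demazure crystals}

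The \newword{Demazure operators} act on sets of diagrams by
\[ \Dem_iX=\{T \mid \Ke_i^k(T)\in X\text{ for some }k\geq 0\}. \]

\begin{theorem}[\cite{Lit95,Kas93}]\label{thm:kashiwara}
Let $U$ be highest weight of weight $\lambda$. There is a unique family of sets $\B_{\ba}(U)\subseteq\B(U)$, indexed by the rearrangements $\ba$ of $\lambda$, such that
\[ \B_{\lambda}(U)=\{U\}\qquad\text{and}\qquad \Dem_i\B_{\ba}(U)=\B_{\sigma_i\ba}(U). \]
Each $\B_{\ba}(U)$ is closed, and its weight generating polynomial is $\kappa_{\ba}$.
\end{theorem}

We call $\B_{\ba}(U)$ a \newword{Demazure crystal} of \newword{index} $\ba$. It is usually written $\B_w(\lambda)$, where $\ba=w\cdot\lambda$. A set of diagrams is \newword{Demazure} if it is closed and each of its components is a Demazure crystal. By Theorem~\ref{thm:kashiwara}, if $X$ is Demazure then so is $\Dem_iX$.

\begin{lemma}\label{lem:transport}
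Let $X$ be closed, and let $\phi$ be a weight-preserving map from $X$ to diagrams that commutes with every $\Ke_i$, where $\phi(0)=0$. On each component of $X$, the map $\phi$ is the restriction of an isomorphism $\B(U)\to\B(\phi(U))$. Hence, if $\phi$ is injective, $X$ is Demazure if and only if $\phi(X)$ is, and the indices agree.
\end{lemma}

\begin{proof}
The diagram $\phi(U)$ is highest weight of the same weight as $U$, so there is an isomorphism $\psi:\B(U)\to\B(\phi(U))$. A product of raising operators that takes $T$ to $U$ takes both $\phi(T)$ and $\psi(T)$ to $\phi(U)$. These operators are injective where nonzero, so $\phi(T)=\psi(T)$. If $\phi$ is injective, distinct components go to distinct components.
\end{proof}

\subsection{Rectification}

Read the rows of $T$ from top to bottom, each from left to right, and record $\op$ for column $c$ and $\cl$ for column $c+1$. The \newword{rectification operator} $\Rect_c$ of \cite{Ass22} moves the cell of the last unmatched $\cl$ left to column $c$. We let it give $0$ if there is none, and call $T$ \newword{rectified} if $\Rect_c(T)=0$ for all $c$.

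The $\Rect_c$ are the raising operators of the diagram turned a quarter turn counterclockwise. By Theorem~\ref{thm:normal}, applying them for as long as possible, in any order, leads to the same rectified diagram $\rect(T)$. The commutation below is due to Danilov and Koshevoy \cite{DK05} and van Leeuwen \cite{vL06}; see also \cite[Theorem~4.2.5]{Ass22}. We include a proof.

\begin{proposition}\label{prop:rect}
If $U$ is highest weight of weight $\lambda$, then $\rect$ restricts to an isomorphism $\B(U)\to\B(\D(\lambda))$.
\end{proposition}

\begin{proof}
Suppose $\Rect_c(T)\ne0$. We claim that $\Ke_i(T)\neq0$ if and only if $\Ke_i\Rect_c(T)\ne0$, and that then $\Ke_i\Rect_c(T)=\Rect_c\Ke_i(T)$. Let $Q$ be the $2\times2$ square in columns $c,c+1$ and rows $i,i+1$. Its cells are consecutive in both words. In each word, call the brackets of $Q$ that are not matched within $Q$ its \emph{residue}. Whether an operator gives $0$, acts in $Q$, or acts on a given cell outside $Q$ depends on $Q$ only through the residue. If it acts in $Q$, it acts as it would on $Q$ alone, and if it acts outside, it does not change the other word. So it suffices to check, on $Q$ alone, that each operator preserves the residue of the other word and that they commute when both are nonzero.

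If $Q$ is empty or full, neither operator acts. If $Q$ has just one cell, or just one empty position, the residues record its row and its column, and the operators move it vertically and horizontally, respectively. There are six ways to place two cells. The two rows and the pair $\{(c,i+1),(c+1,i)\}$ form an $i$-string with empty column residue. The two columns and the pair $\{(c,i),(c+1,i+1)\}$ form a string for $\Rect_c$ with empty row residue. The claim follows.

Thus $\rect$ commutes with every $\Ke_i$, and it preserves weight. By Lemma~\ref{lem:transport} it remains to see that a rectified highest weight diagram has the form $\D(\lambda)$. Its first column is some $[k]$ because it is highest weight, and it has no cell above row $k$ because it is rectified. Deleting the first column therefore preserves both properties, and we finish by induction.
\end{proof}

\section{Scaffolds}
\label{sec:scaffold}

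We describe $\KD(D)$ by inequalities and use them to identify the effect of an empty row. Throughout this section $D$ is southwest.

\subsection{Monotone maps}

For $A\subset\Z$ bounded above, let $N_j(A)$ be the number of elements of $A$ greater than $j$. Write $A\preceq A'$ if $N_j(A)\le N_j(A')$ for all $j\in\Z$. We use three maps on finite subsets of $\Z$, each of which is the identity unless stated otherwise:
\begin{itemize}
\item $\delta_t$ replaces $t$, if present, by the largest absent integer below $t$;
\item $\dn_i$ replaces $i+1$ by $i$, if $i+1$ is present and $i$ is absent;
\item $\up_i$ replaces $i$ by $i+1$, if $i$ is present and $i+1$ is absent.
\end{itemize}
Clearly $\delta_tA\preceq A$ and $\dn_iA\preceq A\preceq\up_iA$.

\begin{lemma}\label{lem:monotone}
Each of $\delta_t,\dn_i,\up_i$ preserves cardinality and the relations $\subseteq$ and $\preceq$.
\end{lemma}

\begin{proof}
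Let $A\subseteq A'$. If $\delta_t$ replaces $t$ by $s$ in $A$, then either $s\in A'$ or $\delta_t$ also replaces $t$ by $s$ in $A'$. Hence $\delta_tA\subseteq\delta_tA'$. The sets $\dn_iA$ and $\up_iA$ meet $\{i,i+1\}$ in subsets that grow with $|A\cap\{i,i+1\}|$, so these maps preserve inclusion too. The only values of $N_j$ that can change are
\begin{align*}
N_j(\delta_tA)&=\min\bigl(N_j(A),\,N_t(A)+t-1-j\bigr)\qquad(j<t),\\
N_i(\dn_iA)&=\max\bigl(N_{i+1}(A),\,N_{i-1}(A)-1\bigr),\\
N_i(\up_iA)&=\min\bigl(N_{i+1}(A)+1,\,N_{i-1}(A)\bigr),
\end{align*}
and each right-hand side is weakly increasing in the numbers $N_k(A)$.
\end{proof}

\subsection{Kohnert scaffolds}

Let $\ell_r$ be the last occupied column in row $r$ of $D$, and let $h_c$ be the highest occupied row in column $c$, with value $0$ for an empty row or column. The southwest condition gives
\begin{equation}\label{e:truncate}
D_c=\{r\in[h_c]\mid \ell_r\ge c\}.
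\end{equation}
So $D$ is a left-justified diagram whose columns have been cut off at various heights. A scaffold keeps track of the cells that were cut off.

\begin{definition}
A \newword{scaffold} for $D$ places labels at distinct positions of $\Z_{>0}\times\Z$, with one label $r$ in each of the columns $1,\ldots,\ell_r$, so that
\begin{equation}\label{e:scaffold}
Z_{c,r}\preceq Z_{c-1,r}\qquad\text{for all }c\ge1\text{ and }0\le r\le n.
\end{equation}
Here $Z_{c,r}$ is the set of rows holding a label at most $r$ in column $c$, and $Z_{0,r}=\Z_{\le r}$. The scaffold \newword{displays} the diagram $T$ if $T_c=Z_{c,h_c}$ for all $c\geq 1$.
\end{definition}

By \eqref{e:scaffold}, every label $r$ lies weakly below row $r$. Labels larger than $h_c$ in column $c$ are hidden, and we allow them to lie below row $1$. For example, the diagram with columns $\{2,3\},\{2\},\{3\}$ has the two scaffolds below, with the hidden label in parentheses. The first displays the diagram itself, and the second displays $\{1,2\},\{2\},\{2\}$.
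\[
\begin{array}{|ccc} 3&(3)&3\\ 2&2&\cdot\\ \cdot&\cdot&\cdot\\ \hline\end{array}
\qquad\qquad
\begin{array}{|ccc} \cdot&\cdot&\cdot\\ 2&2&3\\ 3&(3)&\cdot\\ \hline\end{array}
\]

The labels in column $c$ are equivalent to the chain $Z_{c,0}\subseteq\cdots\subseteq Z_{c,n}$. By Lemma~\ref{lem:monotone}, we can apply $\delta_t$, $\dn_i$ or $\up_i$ to a column by applying it to every set in this chain.

\begin{theorem}\label{thm:scaffold}
A diagram $T$ lies in $\KD(D)$ if and only if some scaffold for $D$ displays $T$.
\end{theorem}

\begin{proof}
Placing every label $r$ in row $r$ gives a scaffold, and it displays $D$ by \eqref{e:truncate}. Suppose a scaffold displays $T$ and the cell $(c,t)$ admits a Kohnert move. Apply $\delta_t$ to all columns weakly right of $c$. By Lemma~\ref{lem:monotone} the result is a scaffold. Since $T$ has no cell right of $(c,t)$ in row $t$, the displayed diagram changes exactly by the Kohnert move. Thus every element of $\KD(D)$ is displayed.

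For the converse, we use induction on the sum, over all labels, of the label minus its row. If the sum is $0$, then $T=D$. Otherwise let $r$ be the largest value such that some label $r$ lies strictly below row $r$, and put $Y_c=Z_{c,r}$. Every label $q>r$ lies in row $q$, so the labels in rows at most $r$ are exactly the labels at most $r$. Choose a labeled position $(c,s)$ as follows.
\begin{enumerate}
\item If $Y_c\not\subseteq Y_{c-1}$ for some $c$, take the largest such $c$ and any $s\in Y_c\setminus Y_{c-1}$.
\item Otherwise, take the leftmost label $r$ that is not in row $r$.
\end{enumerate}
In both cases $Y_c\supseteq Y_{c+1}\supseteq\cdots$. Let $t$ be the least integer above $s$ not in $Y_c$, and let $p$ be the largest label in rows $s,\ldots,t-1$ of column $c$. Move this label up to row $t$.

We claim that $t\le r$ and that the result is a scaffold. The only inequalities at risk are $Z_{c,q}\preceq Z_{c-1,q}$ for $q\ge p$. Once $t\le r$ is known, those with $q>r$ follow from the one with $q=r$, since the added labels lie in their own rows.

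In case (1), let $p\le q\le r$. Before the move, $Z_{c,q}$ contains $s,\ldots,t-1$, while $Z_{c-1,q}$ does not contain $s$. So for $s\le j<t$,
\[
N_j(Z_{c,q})=N_{s-1}(Z_{c,q})-(j-s+1)<N_{s-1}(Z_{c-1,q})-(j-s)\le N_j(Z_{c-1,q}).
\]
The move increases $N_j(Z_{c,q})$ by at most one, and only for these $j$, so the inequalities survive. Taking $q=r$ and $j=t-1$ shows that $Y_{c-1}$ has an element at least $t$, so $t\le r$.

In case (2), we have $p=r$. Also $r\notin Y_c$, since no smaller label can lie in row $r$, and so $t\le r$. The new $Z_{c,r}$ is $Z_{c,r-1}\sqcup\{t\}$, and the choice of $c$ gives $Z_{c-1,r}=Z_{c-1,r-1}\sqcup\{r\}$. The required inequality follows from the one for $r-1$. This proves the claim.

By induction, the diagram $T'$ displayed by the new scaffold lies in $\KD(D)$. If $p>h_c$, then $T'=T$. If $p\le h_c$, then the moved label and the smaller labels it passed over are all displayed. Moreover, row $t$ is empty to the right of column $c$, because $t\le r$ and $t\notin Y_c\supseteq Y_{c+1}\supseteq\cdots$. So the Kohnert move at $(c,t)$ takes $T'$ to $T$.
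\end{proof}

\subsection{Empty rows}

The same monotonicity lets us move a scaffold along an $i$-string.

\begin{theorem}\label{thm:empty}
If row $i<n$ of the southwest diagram $D$ is empty, then $\KD(D)=\Dem_i\KD(s_iD)$.
\end{theorem}

\begin{proof}
Dropping the cells of row $i+1$ from right to left shows that $\KD(s_iD)\subseteq\KD(D)$. It therefore suffices to show, for $T\in\KD(D)$, that every $T'$ in the $i$-string of $T$ lies in $\KD(D)$ and that the top lies in $\KD(s_iD)$. Fix a scaffold displaying $T$.

Call a column \emph{enclosed} if it lies weakly between two distinct columns holding a matched pair of the $i$-word of $T$. Enclosed columns hold no unmatched bracket. Every other column contributes nothing, $\op\cl$, or one unmatched bracket. Let $k$ be the column of the last unmatched $\cl$ of $T'$, with $k=0$ if $T'$ is the top. Set
\[
\phi_c=\begin{cases}\mathrm{id}&\text{if $c$ is enclosed},\\ \up_i&\text{if $c$ is not enclosed and $c\le k$},\\ \dn_i&\text{if $c$ is not enclosed and $c>k$}.\end{cases}
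\]
Then $\phi_c(T_c)=T'_c$. Apply $\phi_c$ to column $c$ of the scaffold, for every $c$. We check \eqref{e:scaffold}.

In the first column $c$ of a maximal run of enclosed columns, $T_c$ contains $i$ but not $i+1$. As the $Z_{c,r}$ form a chain containing $T_c$, none of them contains $i+1$ but not $i$, so $\phi_c$ agrees with $\dn_i$ on all of them. Likewise $\phi_c$ agrees with $\up_i$ in the last column of a run. Hence two adjacent columns are either both enclosed and unchanged, or are acted on, from left to right, by $(\up_i,\up_i)$, $(\up_i,\dn_i)$ or $(\dn_i,\dn_i)$. Lemma~\ref{lem:monotone} gives \eqref{e:scaffold} for $c\ge2$. For $c=1$ we need $\phi_1Z_{1,r}\subseteq\Z_{\le r}$. This is clear for $r\ne i$, and it holds for $r=i$ because no label equals $i$, so that $Z_{1,i}=Z_{1,i-1}$. Thus $T'\in\KD(D)$ by Theorem~\ref{thm:scaffold}.

Now let $T'$ be the top. Then $\phi_1$ acts as $\dn_i$, so the new set $Z_{1,i+1}$ is fixed by $\dn_i$. It consists of $Z_{1,i-1}\subseteq\Z_{\le i-1}$ and at most one more element, which is at most $i+1$. Hence it lies in $\Z_{\le i}$. Renaming every label $i+1$ as $i$ then gives a scaffold for $s_iD$ that displays $T'$, so $T'\in\KD(s_iD)$.
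\end{proof}

\section{Kohnert crystals}
\label{sec:kohnert}

We now show that $\KD(D)$ is Demazure, first for left-justified $D$ and then for all southwest $D$.

\subsection{Composition diagrams}

Theorem~\ref{thm:empty} recovers Kohnert's rule \cite{Koh91} in its crystal form \cite{ASc18,Ass22}.

\begin{proposition}\label{prop:key}
If $\ba$ sorts to the partition $\lambda$, then $\KD(\D(\ba))=\B_{\ba}(\D(\lambda))$.
\end{proposition}

\begin{proof}
We use induction on $\sum_r ra_r$, the case $\ba=0$ being trivial. If $a_i=0<a_{i+1}$ for some $i$, apply Theorems~\ref{thm:empty} and~\ref{thm:kashiwara}. Otherwise the nonzero parts are $a_1,\ldots,a_k$. Subtract $1$ from each nonzero part of $\ba$ and $\lambda$ to get $\ba'$ and $\lambda'$, and write $\ba'=\sigma_{i_m}\cdots\sigma_{i_1}\lambda'$ with all $i_j<k$. By induction,
\[ \KD(\D(\ba'))=\Dem_{i_m}\cdots\Dem_{i_1}\{\D(\lambda')\}. \]
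Now prepend the column $[k]$ to every diagram. This column can neither move nor block a move, so the left side becomes $\KD(\D(\ba))$. It adds a matched pair to the $i$-word for $i<k$, so the right side becomes $\Dem_{i_m}\cdots\Dem_{i_1}\{\D(\lambda)\}=\B_{\ba}(\D(\lambda))$.
\end{proof}

\subsection{The bottom row}

The effect of a new cell in row $1$ on Kohnert moves is easy to describe.

\begin{lemma}\label{lem:bottom}
For any diagram $E$ with $(c,1)\notin E$,
\[ \KD\bigl(E\cup\{(c,1)\}\bigr)=\bigl\{T\cup\{(c,1)\}\bigm| T\in\KD(E),\ (c,1)\notin T\bigr\}. \]
\end{lemma}

\begin{proof}
Cells in row $1$ never move, so the new cell blocks nothing. Its only effect is to forbid the moves that would land at $(c,1)$, and a position in row $1$ stays filled once it is filled.
\end{proof}

For the effect on crystals, let $\one\otimes T$ be the diagram obtained by prepending the column $\{1\}$ to $T$. This puts an extra $\op$ at the start of the $1$-word and changes no other $i$-word. Therefore
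\begin{equation}\label{e:tensor}
\Ke_i(\one\otimes T)=\begin{cases}0&\text{if $i=1$ and $\Ke_1^2(T)=0$},\\ \one\otimes\Ke_i(T)&\text{otherwise},\end{cases}
\end{equation}
where $\one\otimes0=0$, and $\one\otimes\Dem_iX=\Dem_i(\one\otimes X)$ for $i\ge2$. In particular, $\one\otimes X$ is closed if $X$ is.

Let $g(T)$ be the first column in which row $1$ of $T$ is empty, and set
\[ T^+=T\cup\{(g(T),1)\},\qquad X^{(c)}=\{T^+\mid T\in X,\ g(T)=c\}. \]

\begin{lemma}\label{lem:gap}
Let $X$ be closed. Then $\{\one\otimes T\mid T\in X,\ g(T)=c\}$ is a union of components of $\one\otimes X$, and $\one\otimes T\mapsto T^+$ is a weight-preserving bijection from it to $X^{(c)}$ that commutes with every $\Ke_i$. Hence $\one\otimes X$ is Demazure if and only if every $X^{(c)}$ is.
\end{lemma}

\begin{proof}
Let $g(T)=c$. It suffices to show that $\Ke_i$ either sends both $\one\otimes T$ and $T^+$ to $0$, or moves the same cell of $T$ in both and leaves $g$ unchanged. This is clear for $i\ge2$. The $1$-words are $\op\,uv$ and $u\,\op\,v$, where $u$ comes from the columns of $T$ left of $c$ and $v$ from the rest. Since $u$ is a product of factors $\op$ and $\op\cl$, both $\op\,u$ and $u\,\op$ reduce to the same nonempty string of opening brackets. So the unmatched closing brackets are the same letters of $v$ in both words, and none is the first letter of $v$. They all lie strictly right of column $c$, as required. The last statement follows from Lemma~\ref{lem:transport}.
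\end{proof}

\begin{proposition}\label{prop:monk}
If $X$ is Demazure, then so is $\one\otimes X$.
\end{proposition}

\begin{proof}
By \eqref{e:tensor}, distinct components of $X$ contribute to distinct components of $\one\otimes X$, and an isomorphism applied to $T$ induces a map on the diagrams $\one\otimes T$ that commutes with every $\Ke_i$. By Lemma~\ref{lem:transport} and Proposition~\ref{prop:key}, we may take $X=\KD(\D(\ba))$. Since the $\Dem_i$ with $i\ge2$ commute with $X\mapsto\one\otimes X$, Theorem~\ref{thm:kashiwara} lets us assume further that $a_2\ge\cdots\ge a_n$.

Fix $c$ for which $P=\{T\in X\mid g(T)=c\}$ is nonempty, so that $c>a_1$. We will find $\bb$ with $b_1=c-1$ and
\begin{equation}\label{e:piece}
P=\{T\in\KD(\D(\bb))\mid(c,1)\notin T\}.
\end{equation}
Then $X^{(c)}=\KD(\D(c,b_2,\ldots,b_n))$ by Lemma~\ref{lem:bottom}. This is Demazure by Proposition~\ref{prop:key}, and Lemma~\ref{lem:gap} completes the proof.

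If $c=a_1+1$, take $\bb=\ba$. Suppose $c>a_1+1$, and consider a sequence of moves from $\D(\ba)$ to some $T\in P$. The first $a_1$ columns never move. Each later nonempty column is at all times an interval $[k]$ with one hole. The hole starts in row $1$, and a move from row $t$ sends it up to row $t$. Column $c$ of $\D(\ba)$ is $\{2,\ldots,q-1\}$ for some $q\geq2$, and it never moves because $(c,1)\notin T$. Its cells block their rows, so every move left of column $c$ starts in row $q$ or above. Column $c-1$ does move, and so $a_q=c-1$. Let $\bb$ be $\ba$ with $a_1$ and $a_q$ exchanged.

For each diagram $S$ in the sequence, form $\widetilde S$ by transferring to row $q$ every hole left of column $c$ that is still in row $1$. This turns $\D(\ba)$ into $\D(\bb)$ and fixes $T$. A move left of column $c$ from row $q$ does not change $\widetilde S$. Every other move starts right of column $c$ or above row $q$, where $S$ and $\widetilde S$ agree, and so it changes $\widetilde S$ by the Kohnert move at the same cell. Hence $T\in\KD(\D(\bb))$, which proves one inclusion in \eqref{e:piece}. The other holds because $\D(\bb)\in X$, as we see by dropping the cells $(c-1,q),\ldots,(a_1+1,q)$ in turn.
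\end{proof}

\subsection{Southwest diagrams}

The two operations now combine to give Assaf's theorem.

\begin{theorem}\label{thm:main}
Let $D$ be southwest. Then $\KD(D)$ is closed under the raising operators and is a disjoint union of Demazure crystals. On a component $\mathcal{K}$ of index $\ba=w\cdot\lambda$, rectification is a weight-preserving bijection
\[ \rect:\mathcal{K}\longrightarrow\KD(\D(\ba))\cong\B_w(\lambda) \]
that commutes with every $\Ke_i$.
\end{theorem}

\begin{proof}
We show that $\KD(D)$ is Demazure by induction on the sum of the row indices of the cells of $D$. The empty diagram is trivial. Deleting empty columns affects neither Kohnert moves nor crystal operators, so assume that the nonempty columns of $D$ come first.

If row $1$ is empty, choose an empty row $i$ with row $i+1$ nonempty. Then $\KD(D)=\Dem_i\KD(s_iD)$ by Theorem~\ref{thm:empty}, and this is Demazure by induction.

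Otherwise the southwest condition shows that row $1$ occupies columns $1,\ldots,c$ for some $c\geq1$. The diagram $E=D\setminus\{(c,1)\}$ is southwest, and $\KD(D)=\KD(E)^{(c)}$ by Lemma~\ref{lem:bottom}. By induction $\KD(E)$ is Demazure. Hence so is $\one\otimes\KD(E)$ by Proposition~\ref{prop:monk}, and so is $\KD(D)$ by Lemma~\ref{lem:gap}.

Finally, if $\mathcal{K}=\B_{\ba}(U)$, then Proposition~\ref{prop:rect} shows that $\rect$ carries it isomorphically to $\B_{\ba}(\D(\lambda))$. This is $\KD(\D(\ba))$ by Proposition~\ref{prop:key}.
\end{proof}

Summing over the components gives the conjecture of Assaf and Searles.

\begin{corollary}\label{cor:main}
The Kohnert polynomial of a southwest diagram is a nonnegative integer combination of Demazure characters.
\end{corollary}

\section{Explicit formulas}
\label{sec:formula}

The induction also computes the index of a component from its highest weight diagram, without generating the component.

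\subsection{Indices of components}

Let $d$ be a part of $\ba$, possibly zero. Write $\ba=\sigma_{i_m}\cdots\sigma_{i_1}\ba'$ with all $i_j\ge2$ and $a'_2\ge\cdots\ge a'_n$. Obtain $\bb$ from $\ba'$ by exchanging its first part with its first part equal to $d$, and set
\[ \mu_d(\ba)=\sigma_{i_m}\cdots\sigma_{i_1}(d+1,b_2,\ldots,b_n). \]

\begin{proposition}\label{prop:index}
For $D$ southwest, $\mathfrak{K}_D=\sum_U\kappa_{\ba(D,U)}$, summed over the highest weight diagrams $U\in\KD(D)$, where $\ba(D,U)$ is the index of the component of $U$. We have $\ba(\varnothing,\varnothing)=0$. In general, delete the empty columns of $D$ and $U$ and apply one of the following rules.
\begin{enumerate}
\item If row $i$ of $D$ is empty and row $i+1$ is not, then $\ba(D,U)=\sigma_i\,\ba(s_iD,U)$.
\item If $(c,1)$ is the last cell in row $1$ of $D$, let $E=D\setminus\{(c,1)\}$, and raise $U\setminus\{(c,1)\}$ to its highest weight diagram $V$. Then $\wt(U)$ is obtained from $\wt(V)$ by increasing one part from $d$ to $d+1$, and $\ba(D,U)=\mu_d(\ba(E,V))$.
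\end{enumerate}
\end{proposition}

\begin{proof}
The expansion follows from Theorem~\ref{thm:main}, and rule (1) from Theorems~\ref{thm:empty} and~\ref{thm:kashiwara}. For rule (2), put $\ba=\ba(E,V)$. By Lemmas~\ref{lem:bottom} and~\ref{lem:gap}, the component of $U$ is isomorphic to a component of $\one\otimes\B_{\ba}(V)$. The proof of Proposition~\ref{prop:monk}, with $d=b_1$, shows that each such component has index $\mu_d(\ba)$ for some part $d$. Sorting this index shows that $d$ is determined by the highest weights as stated.
\end{proof}

For example, let $D$ have columns $\{2\},\{3\}$. The highest weight diagrams in $\KD(D)$ are $\{1\},\{1\}$ and $\{1\},\{2\}$. Rule (1) moves the first cell of $D$ to row $1$, and rule (2) then applies with $\ba(E,V)=(0,0,1)$ and with $d=1$ and $d=0$, respectively. Since $\mu_1(0,0,1)=(2,0,0)$ and $\mu_0(0,0,1)=(1,0,1)$, applying $\sigma_1$ gives
\[ \mathfrak{K}_D=(x_1+x_2)(x_1+x_2+x_3)=\kappa_{(0,2,0)}+\kappa_{(0,1,1)}. \]

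\begin{thebibliography}{99}

\bibitem{AABE} S.~Armon, S.~Assaf, G.~Bowling and H.~Ehrhard, \emph{Kohnert's rule for flagged Schur modules}, J. Algebra \textbf{617} (2023), 352--381.

\bibitem{Ass22} S.~Assaf, \emph{Demazure crystals for Kohnert polynomials}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2147--2186. Statement numbers refer to the February 2020 preprint, arXiv:2002.07107.

\bibitem{AQ} S.~Assaf and D.~Quijada, \emph{A Pieri rule for Demazure characters of the general linear group}, arXiv:1908.08502.

\bibitem{ASc18} S.~Assaf and A.~Schilling, \emph{A Demazure crystal construction for Schubert polynomials}, Algebr. Comb. \textbf{1} (2018), 225--247.

\bibitem{AS18} S.~Assaf and D.~Searles, \emph{Kohnert tableaux and a lifting of quasi-Schur functions}, J. Combin. Theory Ser. A \textbf{156} (2018), 85--118.

\bibitem{AS22} S.~Assaf and D.~Searles, \emph{Kohnert polynomials}, Exp. Math. \textbf{31} (2022), 93--119.

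\bibitem{DK05} V.~I.~Danilov and G.~A.~Koshevoy, \emph{Arrays and the combinatorics of Young tableaux}, Russian Math. Surveys \textbf{60} (2005), 269--334.

\bibitem{Dem74} M.~Demazure, \emph{Une nouvelle formule des caract\`eres}, Bull. Sci. Math. (2) \textbf{98} (1974), 163--172.

\bibitem{Jos03} A.~Joseph, \emph{A decomposition theorem for Demazure crystals}, J. Algebra \textbf{265} (2003), 562--578.

\bibitem{Kas91} M.~Kashiwara, \emph{On crystal bases of the $Q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{Kas93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{KN94} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem{Koh91} A.~Kohnert, \emph{Weintrauben, Polynome, Tableaux}, Bayreuth. Math. Schr. \textbf{38} (1991), 1--97.

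\bibitem{LLM02} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. \textbf{130} (2002), 293--318.

\bibitem{vL06} M.~A.~A. van Leeuwen, \emph{Double crystals of binary and integral matrices}, Electron. J. Combin. \textbf{13} (2006), R86.

\bibitem{Lit95} P.~Littelmann, \emph{Crystal graphs and Young tableaux}, J. Algebra \textbf{175} (1995), 65--87.

\bibitem{Mag98} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998), 603--636.

\bibitem{RS98} V.~Reiner and M.~Shimozono, \emph{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A \textbf{82} (1998), 1--73.

\end{thebibliography}

\end{document}
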